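\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage{hyperref}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\H{\mathrm{H}}
\def\O{\mathcal{O}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\W{\mathcal{W}}
\def\X{\overline{X}}
\def\Mb{\overline{\mathcal{M}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{setup}[subsection]{Setup}
\newtheorem{pg}[subsection]{}

\begin{document}
\title[Brauer groups of moduli in odd characteristic]{The Brauer groups of moduli of curves and abelian varieties in odd characteristic}
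\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brauer group, moduli stack, wild ramification}
\subjclass[2020]{14F22, 14D23, 14H10, 14K10}
\begin{abstract}
Let $k$ be a field of characteristic $p>2$ and let $g\ge4$. We show that the moduli stacks $\M_{g,n}$ of smooth pointed curves and $\A_g$ of principally polarized abelian varieties over $k$ have cohomological Brauer group $\Br k$. For $\A_g$ we prove the corresponding statement over every scheme on which $2$ is invertible. In genus $3$ we show that the $p$-primary summands left undetermined by Di Lorenzo and Pirisi are zero.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We write $\Br'X$ for the torsion subgroup of $\H^2_{\text{\'et}}(X,\G_m)$, the \emph{cohomological Brauer group} of a stack $X$. Over $\C$, this group vanishes for the moduli stack $\M_g$ of smooth curves of genus $g\ge4$, for topological reasons \cite[Theorem 4.1]{FP}. In characteristic $p$, topology does not control the $p$-primary part, which is infinite already for the affine plane over $\overline{\F}_p$. Di Lorenzo and Pirisi determined everything but this part in genus $3$:

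\begin{theorem}\label{known}\cite{DP24}
Let $k$ be a field of characteristic $p>2$. There are $p$-primary torsion groups $B_p$ and $B'_p$ such that
\[ \Br'\M_{3,k}\simeq\Br k\oplus\Z/2\oplus B_p,\qquad \Br'\A_{3,k}\simeq\Br k\oplus\Z/2\oplus B'_p. \]
\end{theorem}

We compute the whole group in every genus $g\ge3$.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $p>2$.
\begin{enumerate}[(i)]
\item For $g\ge4$ and $n\ge0$, the pullback maps
\[ \Br k\to\Br'\M_{g,n,k},\qquad \Br k\to\Br'\A_{g,k} \]
are isomorphisms.
\item The groups $B_p$ and $B'_p$ of Theorem \ref{known} are zero.
\end{enumerate}
\end{theorem}

For abelian varieties, the base may be singular, nonreduced or of mixed characteristic. Let $\lambda$ denote the determinant of the Hodge bundle.

\begin{theorem}\label{base}
Let $g\ge4$ and let $S$ be any scheme on which $2$ is invertible. Then $\Br'S\to\Br'\A_{g,S}$ is an isomorphism. More precisely,
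\[ \Pic\A_{g,S}\simeq\Pic S\oplus\H^0(S,\Z)\lambda,\qquad \H^2(\A_{g,S},\G_m)\simeq\H^2(S,\G_m)\oplus\H^1(S,\Z). \]
\end{theorem}

\begin{remark}
The group $\Br'\M_{1,1}$ was computed over $\Z$ and other bases by Antieau and Meier \cite{AM}, over algebraically closed fields of characteristic $2$ by Shin \cite{Shi19}, and over all fields by Di Lorenzo and Pirisi \cite{DP22}. Bartling and Ito \cite{BI} proved that the Brauer group of the stack of stable curves $\Mb_g$ vanishes over $\Z$ and over $\overline{\Q}$. To our knowledge, the $p$-primary part of $\Br'\M_g$ or $\Br'\A_g$ in characteristic $p$ was not known for any $g\ge3$.
\end{remark}

\begin{remark}
We do not determine the $2$-primary part in characteristic $2$. Sections \ref{sec-wild} and \ref{sec-boundary} are valid for $p=2$, but the proofs of Lemmas \ref{hodge} and \ref{lift} need $p$ to be odd.
\end{remark}

\begin{pg}
To prove Theorem \ref{main}, we lift every class of order $p$ to characteristic zero. There are two obstacles.

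First, the class may be wildly ramified along the boundary of a compactification $\X$. In Section \ref{sec-wild} we attach to such a class a nonzero twisted $2$-form on a boundary component. This is a form of Kato's refined Swan conductor \cite{Kat}. In Section \ref{sec-boundary} we show that the boundaries of $\M_{g,n}$ and $\A_g$ carry no such forms.

Second, the obstruction to lifting a tame class lies in $\H^2(\X_k,\O)$. In Section \ref{sec-hodge} we show that this group vanishes, by bounding torsion in prismatic cohomology. The lifting is carried out in Section \ref{sec-lift}.

Theorem \ref{base} follows in Section \ref{sec-proof} from the case of fields, Lan's higher Koecher principle \cite{Lan16}, and descent along alterations.
\end{pg}

\begin{pg}[Conventions]
Stacks are separated Deligne--Mumford stacks of finite type over the base, and cohomology is \'etale cohomology. If $X$ is regular and noetherian, then $\H^2(X,\G_m)$ is torsion and injects into the corresponding group of any dense open substack \cite[Proposition 2.5]{AM}. Proper base change holds for all torsion sheaves on proper stacks: choose a finite cover by a scheme \cite[16.6]{LMB} and use cohomological descent.
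\end{pg}

\section{Wild ramification along a normal crossings divisor}\label{sec-wild}

Our goal here is Proposition \ref{tame}, a criterion for all Brauer classes of order $p$ to be tame. The following setup is in force through Section \ref{sec-lift}.

\begin{setup}\label{setup}
Let $\X$ be a smooth proper stack over $\Z_p$, let $D\subset\X$ be a relative normal crossings divisor, and let $X=\X\setminus D$. For a $\Z_p$-scheme $T$, let $j:X_T\to\X_T$ be the inclusion and put $\mathbf{G}_T=j_*\G_m$.
\end{setup}

\begin{definition}
The boundary $D$ is \emph{negative} if every nonzero effective divisor $R$ on $\X_{\overline{\F}_p}$ supported on $D$ has a reduced irreducible component $D'$ such that
\[ \H^0\bigl(D',\Omega^a(\log D)(R)|_{D'}\bigr)=0\qquad\text{for }a=0,1,2. \]
\end{definition}

\begin{notation}\label{forms}
Let $Y$ be a smooth stack over $\F_p$, let $B\subset Y$ be a normal crossings divisor, and let $j:U\to Y$ be its complement. Put $\nu=\G_{m,U}/p$, and let $Z^1_U$ be the sheaf of closed $1$-forms. With $C$ the Cartier operator, there is an exact sequence \cite[III, 4.14]{Mil}
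\[ 0\to\nu\xrightarrow{\dlog}Z^1_U\xrightarrow{1-C}\Omega^1_U\to0. \]
Since $j$ is affine and $Z^1_U$ is quasi-coherent via Frobenius, we have
\[ \W:=\mathbf{R}^1j_*\nu=j_*\Omega^1_U/(1-C)j_*Z^1_U. \]

For an effective divisor $R$ supported on $B$, put $\Omega^a_R=\Omega^a_Y(\log B)(R)$, and let $\W_R\subset\W$ be the image of $\Omega^1_R$. The Cartier operator induces isomorphisms
\begin{equation}\label{cartier}
\mathcal{H}^a(\Omega^\bullet_R)\simeq\Omega^a_{\lfloor R/p\rfloor}.
\end{equation}
To see this, choose \'etale coordinates $t_i$, each of which is a unit or an equation of a branch of $B$. The differential on the span of the forms $t^m\dlog t_{i_1}\wedge\dots\wedge\dlog t_{i_a}$, for fixed $m$, is multiplication by $\sum m_i\dlog t_i$. It is exact unless $p$ divides every $m_i$, in which case it is zero.

We have $\W_0=0$, because $(1-C)(b^p\dlog t_i)=(b^p-b)\dlog t_i$.
\end{notation}

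\begin{lemma}\label{swan}
Let $B'\le R$ be a reduced effective divisor and put $R'=R-B'$. Exterior differentiation induces an injection
\[ \W_R/\W_{R'}\to\Omega^2_R/\Omega^2_{R'}=\Omega^2_R|_{B'}. \]
\end{lemma}
\begin{proof}
We work \'etale locally, so that the components of $B$ are smooth. Let $\omega\in\Omega^1_R$. We must show that the class of $\omega$ lies in $\W_{R'}$ if and only if $d\omega\in\Omega^2_{R'}$. Note that $\lfloor R/p\rfloor\le R'$.

Suppose that $\omega=\omega'+\theta-C\theta$, with $\omega'\in\Omega^1_{R'}$ and $\theta$ closed. Let $P$ be the smallest effective divisor with $\theta\in\Omega^1_P$. Then $C\theta\in\Omega^1_{\lfloor P/p\rfloor}$, and the equation $\theta=\omega-\omega'+C\theta$ gives $P\le\max(R,\lfloor P/p\rfloor)$. Hence $P\le R$, so $C\theta\in\Omega^1_{R'}$ and $d\omega=d\omega'-dC\theta\in\Omega^2_{R'}$.

Conversely, suppose that $d\omega\in\Omega^2_{R'}$. By \eqref{cartier}, the map $\mathcal{H}^2(\Omega^\bullet_{R'})\to\mathcal{H}^2(\Omega^\bullet_R)$ is injective. Thus locally $d\omega=d\omega'$ with $\omega'\in\Omega^1_{R'}$. The form $\theta=\omega-\omega'\in\Omega^1_R$ is closed, so it has the same class in $\W$ as $C\theta\in\Omega^1_{R'}$.
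\end{proof}

\begin{proposition}\label{tame}
In Setup \ref{setup}, suppose that $D$ is negative. For every field $k$ of characteristic $p$, the map
\[ \H^2(\X_k,\mathbf{G}_k)[p]\to\H^2(X_k,\G_m)[p] \]
is surjective.
\end{proposition}
\begin{proof}
A class in the target comes from a $p$-torsion class on $X_S$, for some smooth affine $\F_p$-scheme $S$ with a map $\Spec k\to S$. So it suffices to prove the statement with $S$ in place of $k$. We use Notation \ref{forms} with $Y=\X_S$ and $B=D_S$.

Let $w\in\H^0(Y,\W)$. Choose an effective divisor $R$ on $\X_{\F_p}$, supported on $D$ and minimal such that $w$ is a section of $\W_{R_S}$. Suppose that $R\ne0$. Let $D'\le R$ be the union of the Galois conjugates of a geometric component provided by negativity. Since
\[ \Omega^2_Y(\log B)=\bigoplus_{a=0}^2\Omega^a_{\X_{\F_p}}(\log D)\boxtimes\Omega_S^{2-a}, \]
the sheaf $\Omega^2_{R_S}|_{D'_S}$ has no nonzero global sections. By Lemma \ref{swan}, $w$ is a section of $\W_{(R-D')_S}$, contradicting minimality. Hence $R=0$ and $w=0$.

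It follows that $\H^1(Y,j_*\nu)=\H^1(X_S,\nu)$, and this group surjects onto $\H^2(X_S,\G_m)[p]$. The strict local rings of $Y$ are factorial, so $\mathbf{R}^1j_*\G_m=0$ and the sequence
\[ 0\to\mathbf{G}_S\xrightarrow{p}\mathbf{G}_S\to j_*\nu\to0 \]
is exact. Its boundary map shows that this surjection factors through $\H^2(Y,\mathbf{G}_S)[p]$.
\end{proof}

\section{Hodge numbers of the special fiber}\label{sec-hodge}

Next we prove the vanishing statement of Proposition \ref{vanish}. Its hypothesis concerns only characteristic zero.

\begin{definition}
Let $\ell$ be a prime and let $X$ be a smooth stack over a domain of characteristic zero. We say that $X$ satisfies $(\mathrm{C}_\ell)$ if its geometric generic fiber is connected, has $\H^1(-,\mu_\ell)=0$, and has $\H^2(-,\mu_\ell)$ generated by the first Chern classes of line bundles on $X$. This condition is preserved by passing to a larger domain.
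\end{definition}

\begin{pg}[Prismatic cohomology]\label{prism}
Put $Y=\X_{\F_p}$ and $b_i=\dim\H^i(\X_{\overline{\Q}_p},\F_p)$. Consider the prism $(\Z_p[[u]],(u-p))$, with $\varphi(u)=u^p$. Let $\mathsf{K}$ be the derived reduction modulo $p$ of the prismatic cohomology of $\X$ over this prism. It is a complex of $\F_p[[u]]$-modules with the following properties.
\begin{enumerate}[(a)]
\item The module $M^i=\H^i(\mathsf{K})$ is finitely generated, of rank $b_i$.
\item The derived reduction of $\varphi^*\mathsf{K}$ modulo $u$ is $\mathbf{R}\Gamma_{\mathrm{dR}}(Y)$.
\item With $d=\dim Y$, the linearized Frobenius factors as
\[ \varphi^*\mathsf{K}=\mathsf{N}^0\to\mathsf{N}^1\to\dots\to\mathsf{N}^d\simeq\mathsf{K}. \]
The cone of $\mathsf{N}^{a-1}\to\mathsf{N}^a$ is $\mathbf{R}\Gamma(Y,\Omega^{\ge a})$, and $u$ acts by zero on its cohomology.
\end{enumerate}
Statements (a) and (b) follow from \cite[Theorem 1.8]{BS22}; for stacks see \cite[\S1.3 and Remark 4.1.15]{KP}. In (c), $\mathsf{N}^a$ is the reduction of the $a$th step of the Nygaard filtration, the maps are multiplication by $u-p$, and the last identification is the divided Frobenius. See \cite[Theorem 1.16]{BS22} and \cite[\S5.2]{BL}. These statements are functorial in smooth affine formal schemes, so they pass to $\X$ by \'etale descent.
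\end{pg}

For schemes and $p\ge5$, the following lemma is a consequence of the integral comparison theorems \cite{FM,Min}. Bounding $u$-torsion by means of Frobenius is the method of Min \cite{Min} and of Li and Liu \cite{LL}. When $p=3$ we do not exclude such torsion in $M^3$, but we show that it is accounted for by $2$-forms.

\begin{lemma}\label{hodge}
If $p$ is odd, then
\[ h^1(Y,\O)\le b_1,\qquad h^2(Y,\O)+h^1(Y,\Omega^1)\le b_2. \]
\end{lemma}
\begin{proof}
Let $T^i\subset M^i$ be the torsion submodule, and let $r_i$ be the number of its cyclic summands. Since $\varphi$ is flat, $\H^i(\mathsf{N}^0)=\varphi^*M^i$. The torsion submodule $\varphi^*T^i$ of this module has $r_i$ cyclic summands, and its length is $p$ times that of $T^i$. Therefore the kernel of $\varphi^*M^i\to M^i$ has length at least
\[ (p-1)\operatorname{length}T^i\ge2r_i. \]

We bound the same kernel from above using (c). The kernel of $\H^i(\mathsf{N}^{a-1})\to\H^i(\mathsf{N}^a)$ is a quotient of $\H^{i-1}(Y,\Omega^{\ge a})$. For $a=1$ it is a submodule of $\varphi^*M^i$ killed by $u$, so it has length at most $r_i$. Thus
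\[ 2r_i\le r_i+\sum_{a\ge2}\dim\H^{i-1}(Y,\Omega^{\ge a}). \]
This gives $r_1=r_2=0$ and $r_3\le h^0(Y,\Omega^2)$.

By (a) and (b) we have $\dim\H^i_{\mathrm{dR}}(Y)=b_i+r_i+r_{i+1}$. On the other hand $Y$ lifts to $\Z/p^2$, so $\dim\H^i_{\mathrm{dR}}(Y)=\sum_{a+b=i}h^b(Y,\Omega^a)$ for $i<p$, by Deligne and Illusie \cite[Th\'eor\`eme 2.1]{DI}. (Their construction applies equally on the \'etale site of a stack.) Comparing the two formulas for $i=1,2$ gives the result.
\end{proof}

\begin{proposition}\label{vanish}
In Setup \ref{setup}, suppose that $p$ is odd and that $X$ satisfies $(\mathrm{C}_p)$. Then $\H^1(\X_{\F_p},\O)=\H^2(\X_{\F_p},\O)=0$.
\end{proposition}
\begin{proof}
Fix an embedding $\Z_p\to\C$. The group $\H^1(\X_\C,\F_p)$ injects into $\H^1(X_\C,\F_p)=0$. Hence $b_1=0$, and $\H^2(\X_\C,\Z)$ has no $p$-torsion.

Line bundles on $X_\C$ extend to $\X_\C$, and the kernel of $\H^2(\X_\C,\F_p)\to\H^2(X_\C,\F_p)$ is spanned by the classes of the components of $D_\C$. Hence $\H^2(\X_\C,\F_p)$ is spanned by Chern classes. It follows that $\H^2(\X_\C,\Z)$ has rank $b_2$ and that the Chern classes have finite index in it. Hodge theory and semicontinuity give
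\[ b_2=h^1(\X_\C,\Omega^1)\le h^1(\X_{\F_p},\Omega^1). \]
Now apply Lemma \ref{hodge}.
\end{proof}

\section{Lifting Brauer classes to characteristic zero}\label{sec-lift}

We combine the last two sections to obtain Theorem \ref{general}. Let $k$ be a field of characteristic $p$. Let $\Lambda$ be a Cohen ring of $k$, that is, a complete discrete valuation ring of characteristic zero with uniformizer $p$ and residue field $k$.

\begin{lemma}\label{lift}
Suppose that $p$ is odd and that $\H^2(\X_k,\O)=0$. Then
\[ \H^2(\X_\Lambda,\mathbf{G}_\Lambda)[p]\to\H^2(\X_k,\mathbf{G}_k)[p] \]
is surjective.
\end{lemma}
\begin{proof}
Let $i:\X_k\to\X_\Lambda$ be the inclusion, and let $A$ be the strict local ring of $\X_\Lambda$ at a geometric point of $\X_k$ lying on $r$ branches of $D$. The stalks of $\mathbf{G}_\Lambda$ and $\mathbf{G}_k$ are $A^\times\times\Z^r$ and $(A/p)^\times\times\Z^r$. So there is an exact sequence
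\[ 1\to\mathcal{U}\to i^{-1}\mathbf{G}_\Lambda\to\mathbf{G}_k\to1 \]
in which $\mathcal{U}$ has stalk $1+pA$.

Since $p$ is odd, $(1+px)^p=1+p^2(x+pf(x))$ for some $f\in\Z[x]$. By Hensel's lemma, the $p$th power map is a bijection $1+pA\to1+p^2A$. Thus $p$ is injective on $\mathcal{U}$, and $1+px\mapsto x$ identifies its cokernel with $\O_{\X_k}$.

For $T=\Lambda,k$, let $\mathcal{K}_T$ be the complex $[\mathbf{G}_T\xrightarrow{p}\mathbf{G}_T]$ in degrees $0,1$. We obtain a distinguished triangle
\[ \O_{\X_k}[-1]\to i^{-1}\mathcal{K}_\Lambda\to\mathcal{K}_k. \]
By hypothesis, $\H^2(\X_k,i^{-1}\mathcal{K}_\Lambda)\to\H^2(\X_k,\mathcal{K}_k)$ is therefore surjective. Its source equals $\H^2(\X_\Lambda,\mathcal{K}_\Lambda)$ by proper base change, since the cohomology sheaves of $\mathcal{K}_\Lambda$ are killed by $p$. Finally, $\H^2(\X_T,\mathcal{K}_T)$ maps onto $\H^2(\X_T,\mathbf{G}_T)[p]$, compatibly with restriction.
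\end{proof}

\begin{lemma}\label{zero}
Let $V$ be a smooth stack over a field $K$ of characteristic zero, satisfying $(\mathrm{C}_\ell)$, and let $x\in V(K)$. The kernel of $x^*:\Br'V\to\Br K$ has no $\ell$-torsion.
\end{lemma}
\begin{proof}
Lift an $\ell$-torsion class $\alpha$ to $\H^2(V,\mu_\ell)$. After subtracting Chern classes, we may assume that the lift vanishes over $\overline{K}$. As $\H^1(V_{\overline{K}},\mu_\ell)=0$, the Hochschild--Serre spectral sequence shows that the lift comes from $\H^2(K,\mu_\ell)$. So $\alpha$ comes from $\Br K$, and it is zero if $x^*\alpha=0$.
\end{proof}

\begin{theorem}\label{general}
In Setup \ref{setup}, suppose that $X$ satisfies $(\mathrm{C}_\ell)$. If $\ell=p$, suppose also that $p$ is odd and that $D$ is negative. Let $k$ be a field of characteristic $p$ such that $X(k)\neq\emptyset$. Then $\Br k\to\Br'X_k$ is an isomorphism on $\ell$-primary parts.
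\end{theorem}
\begin{proof}
We first claim that every $\alpha\in(\Br'X_k)[\ell]$ lifts to $(\Br'X_\Lambda)[\ell]$. For $\ell=p$, this follows from Propositions \ref{tame} and \ref{vanish} and Lemma \ref{lift}. For $\ell\ne p$, the formation of $\mathbf{R}j_*\mu_\ell$ commutes with base change, because $D$ has relative normal crossings \cite[Th.\ finitude, Appendice]{SGA45}. Hence $\H^2(X_\Lambda,\mu_\ell)=\H^2(X_k,\mu_\ell)$ by proper base change, and the claim follows from the Kummer sequence.

Choose $x\in X(k)$ and lift it to $\tilde{x}\in X(\Lambda)$. We have $\Br'X_k=\Br k\oplus\ker x^*$, so it suffices to show that an $\ell$-torsion class $\alpha\in\ker x^*$ is zero. Let $\tilde\alpha$ be an $\ell$-torsion lift. Subtracting the constant class $\tilde{x}^*\tilde\alpha$ does not change its restriction to $X_k$, so we may assume that $\tilde{x}^*\tilde\alpha=0$. By Lemma \ref{zero}, $\tilde\alpha$ vanishes on the generic fiber. Since $X_\Lambda$ is regular, $\tilde\alpha=0$.
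\end{proof}

\section{The boundaries of the moduli stacks}\label{sec-boundary}

We now check the hypotheses of Theorem \ref{general} for our two families of stacks.

\begin{lemma}\label{topology}
For $g\ge4$, the stacks $\M_{g,n}$ and $\A_g$ over $\Z$ satisfy $(\mathrm{C}_\ell)$ for every prime $\ell$. The stacks $\M_3$ and $\A_3$ satisfy $(\mathrm{C}_\ell)$ for odd $\ell$.
\end{lemma}
\begin{proof}
Over $\C$, these stacks are classifying spaces of the pure mapping class group $\Gamma_{g,n}$ and of $\mathrm{Sp}_{2g}(\Z)$. Both groups are perfect for $g\ge3$. We have $\H_2(\Gamma_{g,n})\simeq\Z^{n+1}$ for $g\ge4$ \cite{KS}, and $\H_2(\Gamma_3)\simeq\Z\oplus\Z/2$ \cite[Corollary 4.10]{Sak}. Moreover $\H_2(\mathrm{Sp}_{2g}(\Z))\simeq\H_2(\Gamma_g)$ for $g\ge3$ \cite[Lemma A.1]{BCRR}. So in the stated cases $\H^1(-,\mu_\ell)=0$, and $\H^2(-,\mu_\ell)$ has dimension $n+1$ for $\M_{g,n}$ and dimension $1$ for $\A_g$.

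The group $\Pic\M_{g,n,\C}$ is free on $\lambda,\psi_1,\dots,\psi_n$ \cite{AC}, and these line bundles are defined over $\Z$. By the Kummer sequence, their classes are independent in $\H^2(\M_{g,n,\C},\mu_\ell)$. The class of $\lambda$ on $\A_{g,\C}$ is nonzero because its pullback to $\M_{g,\C}$ is nonzero.
\end{proof}

\begin{pg}[Stable curves]\label{curves}
We compactify $\M_{g,n}$ by $\Mb_{g,n}$, and write $\Omega^1_{\log}$ for forms with logarithmic poles along the boundary. We use the following standard consequences of the deformation theory of stable curves.

For the map $\pi$ forgetting a marking $x$, there is an exact sequence
\begin{equation}\label{forget}
0\to\pi^*\Omega^1_{\log}\to\Omega^1_{\log}\to\psi_x\to0.
\end{equation}
On the fiber over a smooth pointed curve $(C,(p_i))$, we have $\psi_x=\omega_C(\sum p_i)$ and $\psi_i=\O_C(p_i)$. On this fiber, the class of the extension \eqref{forget} is the Kodaira--Spencer isomorphism.

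For a map $\xi$ gluing two markings $x,y$, there is an exact sequence
\begin{equation}\label{glue}
0\to\Omega^1_{\log}\to\xi^*\Omega^1_{\log}\to\O\to0,
\end{equation}
and the normal bundle of $\xi$ is $\psi_x^{-1}\otimes\psi_y^{-1}$.

We denote by $\Delta_0$ the divisor of curves with a nonseparating node. We denote by $\Delta_{h,I}$ the divisor of curves with a node cutting off a piece of genus $h$ that carries the markings in $I$.
\end{pg}

\begin{proposition}\label{neg-curves}
For $g\ge3$, the boundary of $\Mb_{g,n}$ is negative.
\end{proposition}
\begin{proof}
Work over $\overline{\F}_p$, and let $R\ne0$ be an effective boundary divisor. We find a component $D'$ of $R$ and maps $\gamma:C\to D'$ from smooth proper curves, covering a dense subset of $D'$, such that
\begin{equation}\label{test}
\H^0\bigl(C,\textstyle\bigwedge^a\mathcal{F}\otimes\gamma^*\O(R)\bigr)=0\qquad(a\le2),
\end{equation}
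where $\mathcal{F}=\gamma^*\Omega^1_{\log}$. This suffices since $D'$ is reduced. We write $m\ge1$ for the multiplicity of $D'$ in $R$.

\emph{Case 1: $R$ has a component other than $\Delta_0$.} Since $g\ge3$, such a component can be written as $\Delta_{h,I}$ with $h\ge2$. Among all pairs $(h,I)$ with $h\ge2$ and $\Delta_{h,I}\le R$, choose one with $|I|$ minimal, and put $D'=\Delta_{h,I}$. Fix a smooth curve $(C,(p_i)_{i\in I})$ of genus $h$. Let $\gamma$ be the family obtained by attaching a fixed smooth complementary curve at a moving point $x\in C$.

An additional node appears only when $x=p_i$, and it is of type $\Delta_{h,I\setminus\{i\}}$. By minimality, this divisor does not occur in $R$. Hence $\gamma^*\O(R)=L^{-m}$, where $L=\omega_C(\sum_{i\in I}p_i)$ has positive degree.

Put $V=\H^1(C,L^{-1})^\vee$, which has dimension $3h-3+|I|\ge3$. By \eqref{forget} and \eqref{glue}, $\mathcal{F}$ contains the universal extension
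\[ 0\to V\otimes\O_C\to\mathcal{V}\to L\to0, \]
and $\mathcal{F}/\mathcal{V}$ is an iterated extension of trivial line bundles. So it suffices to show that $\bigwedge^b\mathcal{V}\otimes L^{-m}$ has no sections for $b\le2$. This is clear for $b=0$. For $b=1,2$, use the sequence
\[ 0\to\textstyle\bigwedge^bV\otimes L^{-m}\to\bigwedge^b\mathcal{V}\otimes L^{-m}\to\bigwedge^{b-1}V\otimes L^{1-m}\to0. \]
The left term has no sections, and neither does the right term if $m\ge2$. If $m=1$, the connecting map is
\[ \textstyle\bigwedge^{b-1}V\to\bigwedge^bV\otimes V^\vee,\qquad v\mapsto\pm\sum_i(v\wedge e_i)\otimes e_i^\vee, \]
where $(e_i)$ is a basis of $V$. It is injective because $\dim V\ge b$.

\emph{Case 2: $R=m\Delta_0$.} Fix a smooth curve $(C,p_1,\dots,p_n,y)$ of genus $h=g-1\ge2$. Let $\gamma$ be the family obtained by gluing $y$ to a moving point $x$. An additional nonseparating node appears exactly when $x=p_i$ for some $i$. Hence
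\[ \gamma^*\O(\Delta_0)=\psi_x^{-1}\otimes\psi_y^{-1}\otimes\O_C(\textstyle\sum p_i)=\omega_C(2y)^{-1}, \]
which has degree $-2h$.

Apply \eqref{glue}, and then \eqref{forget} to the maps forgetting $p_n,\dots,p_1,x$ in this order. We find a filtration of $\mathcal{F}$ whose quotients are $\O_C(p_1),\dots,\O_C(p_n)$, one copy of $\omega_C(y)$, and trivial line bundles. Thus the bundle in \eqref{test} is filtered by line bundles of negative degree and, if $m=1$ and $a=2$, the line bundles $\O_C(p_i-y)$. None of these has a nonzero section.
\end{proof}

\begin{pg}[Toroidal compactifications]\label{toroidal}
Let $g\ge2$. Choose $N\ge3$ prime to $p$ and put $G=\mathrm{GSp}_{2g}(\Z/N)$. Over $\Z_p$ we have $\A_g=[A_N/G]$, where $A_N$ is the moduli scheme with level $N$ structure. The following facts are in \cite[IV--V]{FC} and \cite{Lan13}.

The scheme $A_N$ has a $G$-equivariant smooth projective toroidal compactification $\overline{A}_N$ with relative normal crossings boundary. It carries a semi-abelian scheme whose Hodge bundle $E$ satisfies $\Omega^1_{\log}\simeq\operatorname{Sym}^2E$. There is a morphism $f$ from $\overline{A}_N$ to the projective minimal compactification, which is an isomorphism over $A_N$. The boundary of the minimal compactification has codimension $g$ in every fiber. On a geometric fiber of $f$, the toric rank and the isomorphism class of the polarized abelian part are constant.

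We compactify $\A_g$ over $\Z_p$ by $[\overline{A}_N/G]$.
\end{pg}

\begin{proposition}\label{neg-abelian}
For $g\ge2$, the boundary of $[\overline{A}_N/G]$ is negative.
\end{proposition}
\begin{proof}
Let $V$ be a connected component of $\overline{A}_{N,\overline{\F}_p}$, of dimension $d$. Since $V$ is \'etale over $[\overline{A}_N/G]_{\overline{\F}_p}$, it suffices to treat a nonzero effective boundary divisor $R$ on $V$.

We use the usual proof of the negativity lemma. Put $e=\dim f(R)\le d-2$. Let $H$ be very ample on $V$, and let $L$ be the pullback under $f$ of a very ample divisor. Let $\Sigma$ be the intersection of $e$ general members of $|L|$ and $d-e-2$ general members of $|H|$. Every component of $\Sigma$ is a surface meeting $A_N$, and $R\cap\Sigma$ is a nonempty curve contracted by $f$. The Hodge index theorem gives $(R^2\cdot\Sigma)<0$. So some component $Z$ of $R$ satisfies $(R\cdot Z\cdot\Sigma)<0$.

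Suppose that $s$ is a nonzero section of $\Omega^a_{\log}(R)|_Z$. For general $\Sigma$, no component of the curve $Z\cap\Sigma$ lies in the zero locus of $s$. One of these components, say $C$, has $(R\cdot C)<0$.

Since $f$ contracts $C$, there is a smooth curve $C'$, finite over $C$, on which the semi-abelian scheme is an extension of a constant abelian variety by a split torus. Hence $E|_{C'}$ is an iterated extension of trivial line bundles, and so is $\Omega^a_{\log}|_{C'}=\bigwedge^a\operatorname{Sym}^2E|_{C'}$. As $R$ has negative degree on $C'$, the section $s$ vanishes on $C$. This is a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proof}

\begin{pg}[Proof of Theorem \ref{main}]
Let $X$ be one of the stacks in the theorem. Let $\ell$ be any prime if $g\ge4$, and let $\ell=p$ if $g=3$. We must show that $\Br k\to\Br'X_k$ is an isomorphism on $\ell$-primary parts. If $X(k)\ne\emptyset$, this follows from Theorem \ref{general}, Lemma \ref{topology}, and Propositions \ref{neg-curves} and \ref{neg-abelian}.

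In general $X(\F_{p^m})\ne\emptyset$ for all large $m$: for $\M_{g,n}$, take any smooth curve of genus $g$ over $\F_p$ and apply the Weil bound. Choose such an $m$ prime to $\ell$. The result holds over each factor of $k'=k\otimes_{\F_p}\F_{p^m}$. By restriction and corestriction, the map on $\ell$-primary parts over $k$ is a retract of the map over $k'$. Hence it is an isomorphism. \qed
\end{pg}

From now on $g\ge4$ and $X=\A_{g,\Z[1/2]}$. We denote by $\X$ the compactification of \ref{toroidal} at the relevant odd prime.

\begin{lemma}\label{coherent}
For every $\Z[1/2]$-module $M$, we have $\H^0(X,\O_X\otimes M)=M$ and $\H^i(X,\O_X\otimes M)=0$ for $i=1,2$.
\end{lemma}
\begin{proof}
Let $\kappa$ be $\F_p$ or $\Q_p$, with $p$ odd. Lan's theorem \cite[Theorem 2.5]{Lan16} says that $\H^i(\overline{A}_{N,\kappa},\O)\to\H^i(A_{N,\kappa},\O)$ is bijective for $i<g-1$, hence for $i\le2$. By the Hochschild--Serre spectral sequence for $G$, the same holds for $\H^i(\X_\kappa,\O)\to\H^i(X_\kappa,\O)$ with $i\le2$. Proposition \ref{vanish} and semicontinuity now give the lemma for $M=\F_p$ and $M=\Q$.

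The assertion for $M$ means that the cone of $M\to\mathbf{R}\Gamma(X,\O_X\otimes M)$ is concentrated in degrees $\ge3$. This property passes to extensions, filtered colimits, and kernels of surjections. So it holds for torsion modules and for $\Q$-vector spaces. It then holds for torsion-free $M$, which is the kernel of $M_\Q\to M_\Q/M$, and finally for all $M$.
\end{proof}

\begin{lemma}\label{regular}
Let $T$ be a connected regular scheme of finite type over $\Z[1/2]$, and let $x\in X(T)$. Then $\Pic X_T=\Pic T\oplus\Z\lambda$, and $x^*:\H^2(X_T,\G_m)\to\H^2(T,\G_m)$ is injective.
\end{lemma}
\begin{proof}
Let $K$ be the function field of $T$. The group $\H^2(X_T,\G_m)$ injects into $\Br'X_K$. So the second assertion follows from Theorem \ref{main} if $K$ has positive characteristic, and from Lemmas \ref{zero} and \ref{topology} otherwise.

Since $X_T\to T$ is smooth with geometrically irreducible fibers, $\Pic X_T/\Pic T=\Pic X_K$. The class $\lambda$ has infinite order, since it has positive degree on complete curves in $\A_g$. It remains to show that $\lambda$ generates $\Pic X_K$, which we do for every field $K$ of characteristic different from $2$.

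For $K=\C$, the vanishing of $\H^1(\X_\C,\O)$ shows that $\Pic\X_\C$, and hence $\Pic X_\C$, is finitely generated. By the Kummer sequence and the proof of Lemma \ref{topology}, $\Pic X_\C$ is torsion-free and $\lambda$ generates it modulo every prime. So $\lambda$ generates it.

For other fields of characteristic zero, we may assume that $K$ is finitely generated and embed it in $\C$. The map $\Pic X_K\to\Pic X_\C$ is injective because $\H^0(X_K,\O)=K$.

If $K$ has characteristic $p$, let $\Lambda$ be its Cohen ring. A line bundle on $X_K$ extends to $\X_K$. It then lifts to $\X_\Lambda$, by Proposition \ref{vanish} and Grothendieck's existence theorem. Since $X_K$ is an irreducible principal divisor in $X_\Lambda$, we have $\Pic X_\Lambda=\Pic X_{\Lambda[1/p]}=\Z\lambda$.
\end{proof}

\begin{setup}\label{rigid}
Let $S$ be an affine scheme of finite type over $\Z[1/2]$, and let $x\in X(S)$. Let $\mathcal{G}$ be a $\G_m$-gerbe on $X_S$, and let $\sigma$ be a section of $x^*\mathcal{G}$. For $T$ of finite type over $S$, let $P(T)$ be the set of isomorphism classes of pairs consisting of a section $s$ of $\mathcal{G}$ over $X_T$ and an isomorphism $x^*s\simeq\sigma_T$.
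\end{setup}

\begin{lemma}\label{hsheaf}
The functor $P$ is a sheaf for the h-topology. In particular, it satisfies descent along proper surjections.
\end{lemma}
\begin{proof}
By Lemma \ref{coherent}, $\H^0(X_T,\O)=\H^0(T,\O)$. So the pairs have no nontrivial automorphisms, and $P$ is an fppf sheaf.

Let $T_0\subset T$ be a closed immersion of affine schemes with square-zero ideal $I$. Lifting a section of $\mathcal{G}$ from $X_{T_0}$ to $X_T$ is governed by the groups $\H^i(X,\O_X\otimes I)$ for $i\le 2$. By Lemma \ref{coherent}, a lift exists and is unique up to isomorphism. Its automorphism group is $I$, which acts simply transitively on the lifts of the isomorphism with $\sigma$. Thus $P(T)=P(T_0)$, and $P$ is invariant under all nilpotent thickenings.

By \cite[Theorem 2.9]{BS17}, an fppf sheaf is an h-sheaf provided that
\[ P(T)=P(T')\times_{P(Z')}P(Z) \]
whenever $T$ is affine and $T'\to T$ is proper, surjective, and an isomorphism away from a closed subscheme $Z$ with preimage $Z'$. Let $Z_n$ and $Z'_n$ be the infinitesimal neighborhoods of $Z$ and $Z'$. Apply Lemma \ref{blowup} to $T$, and to the affine schemes \'etale over $X_T$ on which $\mathcal{G}$ is trivial. By \'etale descent we obtain
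\[ P(T)=P(T')\times_{\lim P(Z'_n)}\lim P(Z_n). \]
The two inverse systems are constant by the previous paragraph.
\end{proof}

\begin{proposition}\label{stalk}
Let $A$ be a strictly henselian local $\Z[1/2]$-algebra. Then $\Pic X_A=\Z\lambda$ and $\H^2(X_A,\G_m)=0$.
\end{proposition}
\begin{proof}
We first work in Setup \ref{rigid}. By de Jong's theorem \cite{dJ}, every scheme of finite type over $S$ admits a proper surjection from a regular scheme. Hence a map of h-sheaves that is bijective on regular schemes is an isomorphism.

If $(\mathcal{G},\sigma)$ is trivial, then $P(T)=\Pic X_T/\Pic T$. By Lemmas \ref{regular} and \ref{hsheaf}, the map $\underline{\Z}\to P$ given by $\lambda$ is an isomorphism. For general $\mathcal{G}$, it follows that $P(T)$ is either empty or a torsor under $\H^0(T,\Z)$.

Choose a proper surjection $S'\to S$ with $S'$ regular. By Lemma \ref{regular}, there is an element $s\in P(S')$. Its two pullbacks to $S'\times_SS'$ differ by a cocycle $c\in\H^0(S'\times_SS',\Z)$. Proper surjections are of effective descent for \'etale sheaves \cite[VIII, 9.4]{SGA4}, so $c$ defines an \'etale $\Z$-torsor on $S$. After replacing $S$ by an \'etale cover, $c$ is therefore a coboundary. Modifying $s$ accordingly, we obtain an element that descends to $P(S)$. Thus $\mathcal{G}$ becomes trivial over an \'etale cover of $S$.

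Now write $A$ as a filtered colimit of finitely generated $\Z[1/2]$-algebras. We have $X(A)\ne\emptyset$ and $\H^2(A,\G_m)=0$. So every line bundle or gerbe on $X_A$ comes from some $S$ as in Setup \ref{rigid}. The map $\Spec A\to S$ lifts to every \'etale cover of $S$, and both assertions follow.
\end{proof}

\begin{pg}[Proof of Theorem \ref{base}]
We argue on stalks of the higher direct images along $\pi:X_S\to S$, as Shin does for $\G_m$-gerbes in \cite[\S5]{Shi18}. The unit map and the class $\lambda$ define a morphism
\[ \G_m\oplus\underline{\Z}[-1]\to\tau_{\le2}\mathbf{R}\pi_*\G_m. \]
It is a quasi-isomorphism by Lemma \ref{coherent} and Proposition \ref{stalk}. Taking $\H^1$ and $\H^2$ gives the two decompositions. The group $\H^1(S,\Z)$ is torsion-free for every scheme $S$ \cite[Lemma A.3]{Shi18}, so $\Br'S\to\Br'X_S$ is an isomorphism. \qed
\end{pg}

\appendix

\section{Line bundles and modifications}

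We include a proof of the well-known descent statement used in Lemma \ref{hsheaf}. Write $\mathscr{L}(U)$ for the groupoid of line bundles on a scheme $U$.

\begin{lemma}\label{blowup}
Let $U$ be a noetherian affine scheme, and let $U'\to U$ be a proper morphism that is an isomorphism away from a closed subscheme $Z\subset U$. Let $U_n$ be the $n$th infinitesimal neighborhood of $Z$, and let $U'_n$ be its preimage. Then
\[ \mathscr{L}(U)\to\mathscr{L}(U')\times_{\lim\mathscr{L}(U'_n)}\lim\mathscr{L}(U_n) \]
is an equivalence.
\end{lemma}
\begin{proof}
Let $\widehat{U}$ be the spectrum of the completion of $\O(U)$ along $Z$, and put $\widehat{U}'=U'\times_U\widehat{U}$. By Grothendieck's existence theorem, the two limits are $\mathscr{L}(\widehat{U}')$ and $\mathscr{L}(\widehat{U})$.

Put $U^\circ=U\setminus Z$ and $\widehat{U}^\circ=\widehat{U}\times_UU^\circ$. Formal gluing \cite[05ES]{Stacks}, applied to $U$ and to the affine open subschemes of $U'$, gives
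\[ \mathscr{L}(U)\simeq\mathscr{L}(\widehat{U})\times_{\mathscr{L}(\widehat{U}^\circ)}\mathscr{L}(U^\circ),\qquad \mathscr{L}(U')\simeq\mathscr{L}(\widehat{U}')\times_{\mathscr{L}(\widehat{U}^\circ)}\mathscr{L}(U^\circ). \]
Together these give $\mathscr{L}(U)\simeq\mathscr{L}(U')\times_{\mathscr{L}(\widehat{U}')}\mathscr{L}(\widehat{U})$.
\end{proof}

\end{document}
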